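\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,euscript}

\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{prop}{Proposition}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\cA{\EuScript{A}}
\def\Id{\text{\rm Id}}
\def\lk{\underline{\kappa}}
\def\uk{\overline{\kappa}}
\def\lmu{\underline{\mu}}
\def\umu{\overline{\mu}}
\def\ls{\underline{\sigma}}
\def\us{\overline{\sigma}}

\begin{document}

\title[A Sharp Criterion for Smooth Linearization]{A Sharp Spectral Criterion for Smooth Linearization of Nonautonomous Difference Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $C^{1,\alpha}$ difference equations on $\R^d$ whose linear part has a nonuniform strong exponential dichotomy. For all $0<\alpha\le1$ and $0\le\beta\le\alpha$ we give a condition on the spectral intervals and their multiplicities which is necessary and sufficient for every such equation to be uniformly $C^{1,\beta}$ linearizable. For small nonlinearities the linearization is global. When $\alpha=1$ and $\beta=0$, the spectral gap condition of Dragi\v cevi\'c, Zhang and Zhang is replaced by a non-resonance condition of Belitskii type. For an autonomous hyperbolic linear part in any dimension, we decide when all $C^{1,\alpha}$ perturbations are $C^1$ linearizable, and we find the optimal H\"older exponent of the derivative of the conjugacy.
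\end{abstract}

\maketitle

{\footnotesize \sc MSC:} 37C60; 37C15; 37D25.

\section{Introduction}

Near a hyperbolic fixed point a diffeomorphism is topologically conjugate to its linear part, by the Hartman--Grobman Theorem. A smooth conjugacy requires information about the spectrum. Sternberg (\cite{Stern}) obtained one for very smooth maps without resonances. Hartman (\cite{Hart}) showed that $C^{1,1}$ contractions of $\R^d$ are always $C^1$ linearizable. For $C^{1,1}$ saddles, Belitskii (\cite{Bel73,Bel78}) found the condition that no eigenvalue has the modulus of the product of a stable and an unstable eigenvalue. Zhang, Lu and Zhang (\cite{ZLZ}) pointed out an additional invariance assumption in his proof. They proved the theorem without it for $C^2$ maps, and for random systems with non-resonant Lyapunov exponents.

Less is known when the spectrum consists of bands or the map is only $C^{1,\alpha}$. The results for saddles in Banach spaces (\cite{RS,ZZJ,New}) require a large gap between the stable and the unstable spectrum, and $C^{1,\alpha}$ random contractions are treated in \cite{LZZ}. Sharp H\"older exponents are known in the plane (\cite{Stowe,ZZ11,ZZ14,ZZJ}), where Tong and Li (\cite{TL}) recently settled the problem for all moduli of continuity.

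Bands occur naturally for the nonautonomous equation
\begin{equation}\label{eq}
x_{m+1}=F_m(x_m):=A_mx_m+f_m(x_m),\qquad m\in\Z,
\end{equation}
for which a linearization is a sequence of coordinate changes $h_m$ with
\begin{equation}\label{conj}
h_{m+1}\circ F_m=A_m\circ h_m .
\end{equation}
The topological theory goes back to Palmer (\cite{Palmer}), and a Sternberg theorem for very smooth differential equations is given in \cite{CDS}. Dragi\v cevi\'c, Zhang and Zhang (\cite[Theorem 2]{DZZ}) proved $C^1$ linearization of \eqref{eq} for $C^{1,1}$ nonlinearities under a nonuniform strong exponential dichotomy, a spectral gap condition and a spectral band condition. Conditions of the same form are still needed in the recent extension \cite{BDZ} to general growth rates. Without the gap condition, the conjugacies of \cite{DZZ20,BDZ} are shown to be H\"older continuous and differentiable at the origin.

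In this paper we determine exactly which spectra force smooth linearization. For each pair $(\alpha,\beta)$ we formulate a condition $(N_{\alpha,\beta})$ on the spectral intervals and their multiplicities. If it holds, every $C^{1,\alpha}$ equation \eqref{eq} is uniformly $C^{1,\beta}$ linearizable, and globally so when $Df_m$ is small (Theorem~\ref{main}). If it fails, even by an equality, there is a counterexample with the same intervals and multiplicities (Theorem~\ref{nec}). The hypotheses of \cite{DZZ} imply $(N_{1,0})$, but not conversely. For a fixed matrix we obtain the $C^{1,\alpha}$ form of Belitskii's theorem, with its converse and with the optimal exponent $\beta$, in every dimension (Theorem~\ref{aut}). To our knowledge, this exponent was known in general only for $d\le2$.

We use the spectral framework of \cite{DZZ}, but no invariant foliations. We split the nonlinearity into pieces vanishing on coordinate subspaces and sum each piece forward or backward in time. This idea comes from Belitskii's work, and a splitting into three pieces is used in \cite{RS}. The new ingredient is a family of weighted norms, taken along orbits of the linear equation, in which the nonlinear problem closes although these subspaces are not invariant under $F_m$.

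\section{Nonuniform strong exponential dichotomies}

Let $(A_m)_{m\in\Z}$ be invertible operators on $\R^d$, and define $\cA(m,n)$ by $\cA(n,n)=\Id$ and $\cA(m+1,n)=A_m\cA(m,n)$. The sequence has a \emph{nonuniform strong exponential dichotomy} if there are projections $P_m$ with $P_{m+1}A_m=A_mP_m$ and constants $D,\lambda,\mu>0$, $\epsilon\ge0$ such that
\begin{align*}
\|\cA(m,n)\|&\le De^{\mu|m-n|+\epsilon|n|} &&\text{for all } m,n,\\
\|\cA(m,n)P_n\|&\le De^{-\lambda|m-n|+\epsilon|n|} &&\text{for } m\ge n,\\
\|\cA(m,n)(\Id-P_n)\|&\le De^{-\lambda|m-n|+\epsilon|n|} &&\text{for } m\le n.
\end{align*}
By a result of Barreira, Dragi\v cevi\'c and Valls (see \cite[Lemma 1]{DZZ}), there are then norms $\|\cdot\|_m$ in which these estimates hold without the factor $e^{\epsilon|n|}$, and constants $C>0$, $\epsilon\ge0$ with
\begin{equation}\label{norms}
\|x\|\le\|x\|_m\le Ce^{\epsilon|m|}\|x\|,\qquad C^{-1}\|x\|_m\le\|A_mx\|_{m+1}\le C\|x\|_m .
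\end{equation}
We fix any such norms. From now on $\epsilon$ is the constant in \eqref{norms}.

If the $F_m$ are diffeomorphisms, one can always solve \eqref{conj} recursively from $h_0=\Id$. A linearization theorem must therefore control $h_m$ uniformly in $m$. In \cite{DZZ} the control comes from the fact that the $h_m$ are the coordinates of a single $C^1$ map of a sequence space.

We call $(h_m)$ a \emph{uniform $C^{1,\beta}$ linearization} if, for some $\rho>0$, the following hold.
\begin{itemize}
\item Each $h_m$ is $C^1$ on $U_m=\{\|x\|_m<\rho\}$, with $h_m(0)=0$ and $Dh_m(0)=\Id$, and \eqref{conj} holds on $U_m\cap F_m^{-1}(U_{m+1})$.
\item If $\beta>0$, then $\|Dh_m(x)-Dh_m(y)\|_m\le K\|x-y\|_m^\beta$ on $U_m$, with $K$ independent of $m$.
\item If $\beta=0$, then $\|Dh_m(x)-\Id\|_m\to0$ as $\|x\|_m\to0$, uniformly in $m$.
\end{itemize}

\section{Spectrum of $\mathbb A$ and non-resonance}

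Let $\mathbb A$ be the operator $(\mathbb A\mathbf x)_n=A_{n-1}x_{n-1}$ on the space of sequences with $\sup_n\|x_n\|_n<\infty$. By \cite[Lemma 2 and Theorem 1]{DZZ}, its spectrum is $\{z\in\mathbb C:\log|z|\in\Sigma\}$, where $\Sigma$ is the set of $c\in\R$ for which $(e^{-c}A_m)$ has no exponential dichotomy in the norms $\|\cdot\|_m$. Moreover $\Sigma=I_1\cup\dots\cup I_r$ with $I_i=[a_i,b_i]$ and
\[
a_1\le b_1<\dots<a_s\le b_s<0<a_{s+1}\le b_{s+1}<\dots<a_r\le b_r .
\]
Our $a_i,b_i$ are the logarithms of those in \cite{DZZ}, and we allow $s=0$ and $s=r$.

By John's theorem, each $\|\cdot\|_m$ is within a factor $\sqrt d$ of a Euclidean norm. So, after a linear change of coordinates, $\Sigma$ is the usual dichotomy spectrum of a bounded sequence of matrices with bounded inverses. The spectral theorem (\cite{SS,AS}) then gives an invariant splitting $\R^d=E_1(m)\oplus\dots\oplus E_r(m)$, whose projections are uniformly bounded in $\|\cdot\|_m$, such that for every $\zeta>0$ there is $K$ with
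\begin{equation}\label{rates}
K^{-1}e^{(a_i-\zeta)(m-n)}\|x\|_n\le\|\cA(m,n)x\|_m\le Ke^{(b_i+\zeta)(m-n)}\|x\|_n
\end{equation}
for $m\ge n$ and $x\in E_i(n)$. We call $d_i=\dim E_i(m)$ the \emph{multiplicity} of $I_i$.

Fix $0<\alpha\le1$. Write $t^+=\max\{t,0\}$ and $t^-=\max\{-t,0\}$, and for $0\le\beta\le\alpha$ put
\[
\lk_\beta(y,z)=(1+\beta)y+(\alpha-\beta)z^+,\qquad
\uk_\beta(y,z)=(1+\beta)z-(\alpha-\beta)y^- .
\]
When $y\le z$, the first is nonincreasing and the second nondecreasing in $\beta$. For indices $i$ and $j\le k$, let $\Lambda_{ijk}$ be the set of $(\lambda_0,\lambda_1,\lambda_2)\in I_i\times I_j\times I_k$ subject to the following ties:
\[
\lambda_1=\lambda_2\ \text{ if } j=k;\qquad
\lambda_0=\lambda_1\ \text{ if } i=j,\ d_i=1;\qquad
\lambda_0=\lambda_2\ \text{ if } i=k,\ d_i=1 .
\]
Our condition is the following.

\medskip\noindent
$(N_{\alpha,\beta})$\quad{\it For all $i$ and all $j\le k$, either $\lambda_0<\lk_\beta(\lambda_1,\lambda_2)$ on all of $\Lambda_{ijk}$, or $\lambda_0>\uk_\beta(\lambda_1,\lambda_2)$ on all of $\Lambda_{ijk}$.}
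\medskip

By compactness, $(N_{\alpha,0})$ implies $(N_{\alpha,\beta})$ for small $\beta>0$. In the setting of \cite{DZZ} the condition takes a familiar form.

\begin{prop}\label{bel}
Condition $(N_{1,0})$ is equivalent to the following two conditions together.
\begin{enumerate}
\item[(B1)] $I_i\cap(I_j+I_k)=\emptyset$ for all $j\le s<k$ and all $i$, except those $i\in\{j,k\}$ with $d_i=1$.
\item[(B2)] If $d_i\ge2$, then $b_i-a_i<-b_s$ when $i\le s$, and $b_i-a_i<a_{s+1}$ when $i>s$.
\end{enumerate}
\end{prop}

\begin{proof}
If $j\le s<k$, then $\lk_0=\uk_0=\lambda_1+\lambda_2$. As $\Lambda_{ijk}$ is connected, the requirement is that $\lambda_0\ne\lambda_1+\lambda_2$ on it. This is automatic when $\lambda_0$ is tied to $\lambda_1$ or $\lambda_2$, so we get (B1).

If $k\le s$, then $\lk_0=\lambda_1$ and $\uk_0=\lambda_1+\lambda_2$. The first alternative holds for $i<j$. The second holds for $i>j$, and for $i=j$ when $d_i=1$. If $i=j$ and $d_i\ge2$, the first fails and the second reads $a_i>b_i+b_k$, which is most restrictive for $k=s$. The case $j>s$ is symmetric.
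\end{proof}

The next lemma puts the linear part in a convenient form. Let $X=\R^{d_1}\times\dots\times\R^{d_r}$ with $|x|=\max_i|x_i|$, the norm on each factor being Euclidean.

\begin{lm}\label{red}
Assume $(N_{\alpha,\beta})$. There are isomorphisms $(\R^d,\|\cdot\|_m)\to X$, uniformly bounded together with their inverses, which make every $A_m$ block diagonal. In these coordinates there are $\theta>0$ and bounded sequences $a_i(t)\le b_i(t)$ such that, for all $t\in\Z$,
\begin{gather*}
e^{a_i(t)}|x_i|\le|A_tx_i|\le e^{b_i(t)}|x_i|,\\
b_i(t)+2\theta\le a_{i+1}(t),\qquad b_s(t)\le-\theta,\qquad a_{s+1}(t)\ge\theta .
\end{gather*}
Moreover, for each $j\le k$ the indices $1,\dots,r$ split into an initial segment of \emph{low} indices and a final segment of \emph{high} indices such that, for all $t$,
\[
b_i(t)+\theta\le\lk_\beta(a_j(t),a_k(t))\ \ (i\text{ low}),\qquad
a_i(t)-\theta\ge\uk_\beta(b_j(t),b_k(t))\ \ (i\text{ high}).
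\]
\end{lm}

\begin{proof}
We may take the norms $\|\cdot\|_m$ Euclidean. For a small $\zeta>0$ and $x\in E_i(n)$ put
\[
|x|_n^2=\sum_{t\ge0}e^{-2(b_i+\zeta)t}\|\cA(n+t,n)x\|_{n+t}^2+\sum_{t<0}e^{-2(a_i-\zeta)t}\|\cA(n+t,n)x\|_{n+t}^2 .
\]
By \eqref{rates} with $\zeta/2$, this norm is uniformly equivalent to $\|\cdot\|_n$. Shifting the index gives $e^{a_i-\zeta}|x|_n\le|A_nx|_{n+1}\le e^{b_i+\zeta}|x|_n$. Identify $E_i(n)$ isometrically with $\R^{d_i}$.

If $d_i\ge2$, take $a_i(t)=a_i-\zeta$ and $b_i(t)=b_i+\zeta$. If $d_i=1$, let $a_i(t)=b_i(t)$ be the logarithm of the modulus of the $i$th block of $A_t$. Both $(b_i(t),a_j(t),a_k(t))$ and $(a_i(t),b_j(t),b_k(t))$ are within $\zeta$ of the compact set $\Lambda_{ijk}$ in each coordinate. Hence, for small $\zeta$ and $\theta$, each $i$ satisfies one of the last two inequalities for all $t$. Call $i$ low if it satisfies the first for all $t$, and high otherwise. The low indices form an initial segment because $b_i(t)$ increases with $i$.
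\end{proof}

\section{Nonautonomous smooth linearization}

We consider $C^1$ maps $f_m\colon\R^d\to\R^d$ such that, for some $M$ and all $m,x,y$,
\begin{equation}\label{H1}
\begin{gathered}
f_m(0)=0,\qquad Df_m(0)=0,\\
\|Df_{m-1}(x)-Df_{m-1}(y)\|\le Me^{-\epsilon|m|}\|x-y\|^\alpha .
\end{gathered}
\end{equation}
For the global statement we also require
\begin{equation}\label{H2}
\|Df_{m-1}(x)\|\le\eta e^{-\epsilon|m|}\qquad\text{for all } m,x .
\end{equation}
For $\alpha=1$ these are the assumptions of \cite{DZZ}.

\begin{thm}\label{main}
Let $0<\alpha\le1$ and $0\le\beta\le\alpha$. Suppose that $(A_m)$ has a nonuniform strong exponential dichotomy and satisfies $(N_{\alpha,\beta})$, and that \eqref{H1} holds.
\begin{enumerate}
\item[(i)] Equation \eqref{eq} has a uniform $C^{1,\beta}$ linearization $(h_m)$.
\item[(ii)] There is $\eta_0>0$, independent of $(f_m)$ and $M$, with the following property. If \eqref{H2} holds with $\eta\le\eta_0$, the $h_m$ can be chosen to be $C^1$ diffeomorphisms of $\R^d$ satisfying \eqref{conj} everywhere. For every $R$, the derivatives of $h_m$ and $h_m^{-1}$ are bounded and $\beta$-H\"older on $\{\|x\|_m\le R\}$, in the norm $\|\cdot\|_m$ and uniformly in $m$.
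\end{enumerate}
If $\beta=0$, both conclusions hold with some positive exponent in place of $\beta$. If $A_m$, $f_m$ and $\|\cdot\|_m$ do not depend on $m$, neither does $h_m$.
\end{thm}

\begin{proof}
We prove (i) here and deduce (ii) in the Appendix. Since $(N_{\alpha,0})$ implies $(N_{\alpha,\beta})$ for small $\beta$, we may assume $\beta>0$. We work in the coordinates of Lemma~\ref{red}. By \eqref{norms} and \eqref{H1}, the maps $Df_m$ are uniformly $\alpha$-H\"older there. After a dilation we have
\[
\|Df_m(x)-Df_m(y)\|\le\tau|x-y|^\alpha
\]
with $\tau$ as small as we please. Let $B$ be the open unit ball of $X$. We look for maps $H_m$ on $B$ with $H_{m+1}\circ A_m=F_m\circ H_m$ near $0$.

We write $\|\cdot\|_0$ for a supremum norm and $[\,\cdot\,]_\beta$ for a H\"older seminorm. In this proof the constants implied by $\lesssim$ depend only on the linear part, $\alpha$ and $\beta$.

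\medskip\noindent{\bf Step 1: splitting of maps.}
Let $\Pi_{jk}$ be the projection onto the factors $j,\dots,k$ of $X$, with $\Pi_{jk}=0$ for $j>k$. Put
\[
\mathcal P=\{(j,k):1\le j\le s+1,\ s\le k\le r,\ j\le k\}.
\]
A map has \emph{type} $(j,k)\in\mathcal P$ if it depends only on $\Pi_{jk}x$, vanishes on $\{x_j=0\}$ in case $j\le s$, and vanishes on $\{x_k=0\}$ in case $k>s$. Such a map vanishes at $0$. For $g\colon B\to X$ with $g(0)=0$, set
\[
g^{jk}=g\circ\Pi_{jk}-g\circ\Pi_{j+1,k}-g\circ\Pi_{j,k-1}+g\circ\Pi_{j+1,k-1},
\]
omitting the terms with index $j+1$ if $j=s+1$, and those with index $k-1$ if $k=s$. The map $g^{jk}$ is defined on $\Pi_{jk}^{-1}(B)$ and has type $(j,k)$. The sum over $\mathcal P$ telescopes to $\sum g^{jk}=g$ on $B$.

\medskip\noindent{\bf Step 2: weights.}
Fix $(j,k)\in\mathcal P$. For $\gamma\in\{0,\beta\}$ write $\lk_\gamma(t)=\lk_\gamma(a_j(t),a_k(t))$ and $\uk_\gamma(t)=\uk_\gamma(b_j(t),b_k(t))$, and let
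\[
\lmu(t)=\max_{i\text{ low}}b_i(t)+\theta,\qquad \umu(t)=\min_{i\text{ high}}a_i(t)-\theta,
\]
with $\max\emptyset=-\infty$ and $\min\emptyset=+\infty$. By Lemma~\ref{red},
\[
\lmu\le\umu,\qquad \lmu\le\lk_\beta\le\lk_0,\qquad \uk_0\le\uk_\beta\le\umu .
\]
Hence the bounded sequences $\ls_\gamma=\min\{\lk_\gamma,\umu\}$ and $\us_\gamma=\max\{\uk_\gamma,\lmu\}$ both lie between $\lmu$ and $\umu$. Define
\[
w_\gamma^{jk}(m,n)=
\begin{cases}
\exp\big(-\sum_{t=m}^{n-1}\ls_\gamma(t)\big), & m\le n,\\[2pt]
\exp\big(\sum_{t=n}^{m-1}\us_\gamma(t)\big), & m\ge n.
\end{cases}
\]
Let $P$ and $Q$ be the projections onto the low and the high factors. Since $w_\gamma^{jk}(t+1,n)/w_\gamma^{jk}(t,n)$ always lies in $[e^{\lmu(t)},e^{\umu(t)}]$, we have
\begin{equation}\label{green}
\begin{aligned}
\|\cA(m,t+1)P\|\,w_\gamma^{jk}(t,n)&\lesssim e^{-\theta|m-t|}w_\gamma^{jk}(m,n) &&(t<m),\\
\|\cA(m,t+1)Q\|\,w_\gamma^{jk}(t,n)&\lesssim e^{-\theta|m-t|}w_\gamma^{jk}(m,n) &&(t\ge m).
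\end{aligned}
\end{equation}

\begin{lm}\label{wt}
Let $m\le n$, $p=\exp\big(-\sum_{t=m}^{n-1}a_j(t)\big)$ and $q=\exp\big(-\sum_{t=m}^{n-1}a_k(t)^+\big)$. With all weights evaluated at $(m,n)$, the following hold for $\gamma\in\{0,\beta\}$:
\begin{enumerate}
\item[(a)] $p^{1+\gamma}q^{\alpha-\gamma}\le w_\gamma^{jk}$;
\item[(b)] $p^\beta w_0^{jk}\le w_\beta^{jk}$ if $k>s$;
\item[(c)] $w_\gamma^{j'k}\le w_\gamma^{jk}$ if $k>s$ and $j\le j'\le s+1$.
\end{enumerate}
For $m\ge n$, let $p=\exp\sum_{t=n}^{m-1}b_k(t)$ and $q=\exp\big(-\sum_{t=n}^{m-1}b_j(t)^-\big)$. Then {\rm(a)} holds. If $j\le s$, then {\rm(b)} holds too, and $w_\gamma^{jk'}\le w_\gamma^{jk}$ for $s\le k'\le k$.
\end{lm}

\begin{proof}[Proof of the lemma]
Let $m\le n$. Part (a) follows from $\ls_\gamma\le\lk_\gamma$. Let $k>s$. If $j=s+1$, then (c) is trivial, and (b) follows from $p\le1$ and $\ls_\beta\le\ls_0$. If $j\le s$ and $j\le j'\le s+1$, then, displaying the pair as a superscript,
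\[
\umu^{j'k}(t)\ge\uk_0^{j'k}(t)=b_k(t)-\alpha b_{j'}(t)^-\ge\alpha a_k(t)+a_j(t)\ge\lk_\gamma^{jk}(t).
\]
Also $\lk_\gamma^{j'k}\ge\lk_\gamma^{jk}$. Therefore $\ls_\gamma^{j'k}\ge\lk_\gamma^{jk}$, with equality for $j'=j$. This gives (c) and equality in (a). Then (b) follows from $q\le1$. The case $m\ge n$ is obtained by reversing time and the order of the factors.
\end{proof}

\noindent{\bf Step 3: the nonlinear estimate.}
Let $\Omega_m=\bigcup_n\cA(m,n)B$ and $c=1/(2\,\#\mathcal P)$. Let $\mathcal U$ be the set of families $u=(u_m^{jk})$, indexed by $m\in\Z$ and $(j,k)\in\mathcal P$, of $C^1$ maps $u_m^{jk}\colon\Omega_m\to X$ of type $(j,k)$ such that $Du_m^{jk}(0)=0$ and, on $B$,
\[
\|D(u_m^{jk}\circ\cA(m,n))\|_0\le c\,w_0^{jk}(m,n),\qquad
[D(u_m^{jk}\circ\cA(m,n))]_\beta\le c\,w_\beta^{jk}(m,n)
\]
for all $n$. We give $\mathcal U$ the metric
\[
\operatorname{dist}(u,\tilde u)=\sup_{j,k,m,n}\ \sup_{0\ne x\in B}\frac{|(u_m^{jk}-\tilde u_m^{jk})(\cA(m,n)x)|}{|x|\,w_0^{jk}(m,n)} .
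\]
It is complete, because uniform convergence together with a uniform H\"older bound on the derivatives implies locally uniform convergence of the derivatives.

For $u\in\mathcal U$ put $H_m=\Id+\sum_{\mathcal P}u_m^{jk}$ on $B$. Taking $n=m$ above gives
\begin{equation}\label{H}
\|DH_m-\Id\|_0\le\tfrac12,\qquad[DH_m]_\beta\le\tfrac12 .
\end{equation}
Fix a smooth $\chi\colon X\to[0,1]$ with compact support in $B$ and $\chi=1$ on $\frac12B$. Define
\[
g_m^{jk}(x)=\chi(\Pi_{jk}x)\,(f_m\circ H_m)^{jk}(x),
\]
extended by $0$ where $\Pi_{jk}x\notin B$. This is a $C^1$ map on $X$ of type $(j,k)$, and $Dg_m^{jk}(0)=0$. Tildes will denote the objects associated with $\tilde u\in\mathcal U$.

\begin{lm}\label{key}
For all $(j,k)\in\mathcal P$ and $m,n\in\Z$ we have, on $B$,
\begin{gather*}
\|D(g_m^{jk}\circ\cA(m,n))\|_0\lesssim\tau w_0^{jk}(m,n),\qquad
[D(g_m^{jk}\circ\cA(m,n))]_\beta\lesssim\tau w_\beta^{jk}(m,n),\\
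|(g_m^{jk}-\tilde g_m^{jk})(\cA(m,n)x)|\lesssim\tau w_0^{jk}(m,n)\,|x|\operatorname{dist}(u,\tilde u).
\end{gather*}
\end{lm}

\begin{proof}[Proof of the lemma]
Let $m\le n$, take $p,q$ from Lemma~\ref{wt}, and write $f=f_m$. If $k>s$, let $w_\gamma=w_\gamma^{jk}(m,n)$. If $k=s$, then $q=1$ and we let $w_\gamma=p^{1+\gamma}$, which by (a) only strengthens the claim. In both cases (a) and (b) hold for $w_\gamma$.

It suffices to work on $V=\Pi_{jk}X$. The map $L=\cA(m,n)|_V$ has norm at most $p$. The set $\Gamma=\{x\in V\cap B:Lx\in B\}$ is convex and invariant under the coordinate projections. On $\Gamma$ define
\[
\phi=H_m\circ L,\qquad
\psi=\begin{cases}\phi\circ\Pi_{j,k-1},&k>s,\\0,&k=s,\end{cases}\qquad
G=f\circ\phi-f\circ\psi .
\]
Then $(f\circ H_m)^{jk}\circ L$ equals $G-G\circ\Pi_{j+1,k}$ if $j\le s$, and $G$ if $j=s+1$. So we need only estimate $G$ and then account for the cut-off.

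By \eqref{H},
\[
\|D\phi\|_0\lesssim p,\qquad[D\phi]_\beta\lesssim p^{1+\beta},\qquad|\phi(x)-\phi(x')|\lesssim\min\{1,p|x-x'|\}.
\]
The same bounds hold for $\psi$, and $\|\phi-\psi\|_0\lesssim q$. If $k>s$, the types of the maps $u_m^{j'k'}$ give
\[
\phi-\psi=L\Pi_{kk}+Z,\qquad Z=\sum_{j'=j}^{s+1}u_m^{j'k}\circ L .
\]
Indeed, the terms with $j'<j$ or $k'>k$ vanish on $V$, and those with $k'<k$ cancel. By (c) we have $\|DZ\|_0\lesssim w_0$ and $[DZ]_\beta\lesssim w_\beta$.

Put $R=Df(\phi)-Df(\psi)$ and $S=Df(\psi)$. Then
\begin{equation}\label{DG}
DG=R\,D\phi+S\,L\Pi_{kk}+S\,DZ,
\end{equation}
where the last two terms are absent if $k=s$. We estimate the three terms in turn.

First, $\|R\|_0\lesssim\tau q^\alpha$ and
\[
\|R(x)-R(x')\|\lesssim\tau\min\{q,p|x-x'|\}^\alpha\le\tau q^{\alpha-\beta}p^\beta|x-x'|^\beta .
\]
As $q\le1$, it follows that $\|R\,D\phi\|_0\lesssim\tau pq^\alpha$ and $[R\,D\phi]_\beta\lesssim\tau p^{1+\beta}q^{\alpha-\beta}$.

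Next let $k>s$. We have $\|S\|_0\lesssim\tau\min\{1,p^\alpha\}$ and $[S]_\beta\lesssim\tau\min\{p^\beta,p^\alpha\}$. Since $\|L\Pi_{kk}\|\le q\le p$, both norms of the second term are $\lesssim\tau p^\alpha q$, and $p^\alpha q\le p^{1+\gamma}q^{\alpha-\gamma}$ for $\gamma\in\{0,\beta\}$.

Finally, $\|S\,DZ\|_0\lesssim\tau w_0$ and $[S\,DZ]_\beta\lesssim\tau(p^\beta w_0+w_\beta)$. By (a) and (b) we conclude that
\[
\|DG\|_0\lesssim\tau w_0,\qquad[DG]_\beta\lesssim\tau w_\beta .
\]

For the cut-off, note that $\|G\|_0\lesssim\tau q$ and $|G(x)-G(x')|\lesssim\tau\min\{q,p|x-x'|\}$. Hence $[G]_\beta\lesssim\tau q^{\alpha-\beta}p^\beta$. The function $\hat\chi=\chi\circ L$ satisfies $[\hat\chi]_\beta\lesssim p^\beta$, $\|D\hat\chi\|_0\lesssim p$ and $[D\hat\chi]_\beta\lesssim p^{1+\beta}$. The product rule, with (a) and (b), gives the first two estimates of the lemma on $\Gamma$. They extend to $V\cap B$, because a segment from $\Gamma$ to $(V\cap B)\setminus\Gamma$ contains a point of $\Gamma$ near which $\hat\chi$ vanishes.

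For the last estimate let
\[
M_1=\int_0^1Df(\tilde\phi+t(\phi-\tilde\phi))\,dt,\qquad M_0=\int_0^1Df(\tilde\psi+t(\psi-\tilde\psi))\,dt .
\]
Then $\|M_1-M_0\|\lesssim\tau q^\alpha$, $\|M_0\|\lesssim\tau$, and
\[
G-\tilde G=(M_1-M_0)(\phi-\tilde\phi)+M_0(Z-\tilde Z),
\]
the last term being absent if $k=s$. We have $|\phi-\tilde\phi|\lesssim p|x|\operatorname{dist}(u,\tilde u)$ and, by (c), $|Z-\tilde Z|\lesssim w_0|x|\operatorname{dist}(u,\tilde u)$. The estimate follows from (a).

For $m\ge n$, exchange the roles of $j$ and $k$. Put $\psi=\phi\circ\Pi_{j+1,k}$ if $j\le s$, and $\psi=0$ if $j=s+1$. In the first case $\phi-\psi=L\Pi_{jj}+\sum_{k'=s}^ku_m^{jk'}\circ L$. With $p,q$ from the second half of Lemma~\ref{wt}, all the estimates are unchanged.
\end{proof}

\noindent{\bf Step 4: the fixed point.}
With $P,Q$ the projections belonging to $(j,k)$, define
\[
(\mathcal Tu)_m^{jk}=\sum_{t<m}\cA(m,t+1)P\,g_t^{jk}\circ\cA(t,m)-\sum_{t\ge m}\cA(m,t+1)Q\,g_t^{jk}\circ\cA(t,m).
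\]
Each term has type $(j,k)$ and zero derivative at $0$. Compose with $\cA(m,n)$ and apply Lemma~\ref{key} and \eqref{green}. We find that the series and their derivatives converge uniformly on $B$, and that for small $\tau$ the map $\mathcal T$ is a contraction of $\mathcal U$ into itself. Its fixed point satisfies
\[
u_{m+1}^{jk}\circ A_m=A_mu_m^{jk}+g_m^{jk}\quad\text{on }\Omega_m .
\]
For $x\in\frac12B$ all cut-offs equal $1$. If also $A_mx\in B$, summation over $\mathcal P$ gives $H_{m+1}(A_mx)=F_m(H_m(x))$.

By \eqref{H}, the inverses $h_m=H_m^{-1}$ are defined on $\frac12B$ and are uniformly $C^{1,\beta}$ there. This proves (i). In the autonomous case $\mathcal T$ commutes with the shift of $m$, so its unique fixed point does not depend on $m$.
\end{proof}

Let us compare Theorem~\ref{main} with \cite[Theorem 2]{DZZ}. That theorem assumes the inequalities in (B2) for all $i$, together with the gap condition $a_{s+1}-b_s>\max\{b_r,-a_1\}$. The gap condition says that every sum $I_j+I_k$ with $j\le s<k$ lies in the central gap $(b_s,a_{s+1})$. Condition (B1) lets these sums lie in any gaps. For instance, three intervals of lengths less than $2/3$ centred at $-3$, $-1$ and $1$ satisfy $(N_{1,0})$ but never the gap condition.

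Multiplicities matter as well. If $d=2$ and $b_1<0<a_2$, then $(N_{\alpha,0})$ holds for every $\alpha$, however wide the two intervals are.

Steps 1--4 use finite dimension only for the existence of $\chi$. Hence (i) also holds for a $C^{1,\alpha}$ map of a Hilbert space whose derivative at the fixed point is invertible and hyperbolic, with spectrum in finitely many annuli satisfying $(N_{\alpha,\beta})$, where every $d_i$ is counted as at least $2$.

\section{Necessity of the spectral condition}

Together with Theorem~\ref{main}, the next result shows that $(N_{\alpha,\beta})$ is exactly the condition on the intervals and multiplicities that guarantees uniform $C^{1,\beta}$ linearization.

\begin{thm}\label{nec}
Let $0<\alpha\le1$, $0\le\beta\le\alpha$ and $\eta>0$. Suppose that disjoint compact intervals $I_i\subset\R\setminus\{0\}$ with multiplicities $d_i$ violate $(N_{\alpha,\beta})$. Then there are diagonal matrices $A_m$ on $\R^d$, $d=\sum d_i$, having a uniform strong exponential dichotomy with these intervals and multiplicities, and smooth maps $f_m$ satisfying \eqref{H1} and \eqref{H2} with $\epsilon=0$, such that \eqref{eq} has no uniform $C^{1,\beta}$ linearization.
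\end{thm}

In the rest of the paper the norms do not depend on $m$ and are denoted by $|\cdot|$. Given a uniform $C^{1,\beta}$ linearization, put
\[
\omega(\rho)=\sup_m\sup_{|x|\le\rho}\|Dh_m(x)-\Id\|,
\]
so that $\omega(\rho)\to0$ as $\rho\to0$. Let $\omega_0=\omega$, and $\omega_\beta=1$ for $\beta>0$. Implied constants may now depend on the equation and on $(h_m)$.

\begin{lm}\label{nine}
Let $n_-\le n<n_+$ and $z,u,v,e\in\R^d$, and write $z(m)=\cA(m,n)z$, and similarly for $u,v,e$. Let $P$ be a projection of norm one which commutes with every $A_m$ and fixes $e$. Consider the nine sequences
\[
x^{ab}(m)=z(m)+au(m)+bv(m),\qquad a,b\in\{-1,0,1\},
\]
with $e(m)$ added to $x^{00}(m)$ for $m>n$. Suppose that for $n_-\le m\le n_+$ they are orbits of \eqref{eq} and stay in a sufficiently small ball about $0$. If $\rho_\pm=\max_{a,b}|x^{ab}(n_\pm)|$, then
\[
|e(n_+)|\lesssim\omega_\beta(\rho_-)\,\|\cA(n_+,n_-)P\|\,|v(n_-)|^{1+\beta}+\omega_\beta(\rho_+)\,|u(n_+)|^{1+\beta}.
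\]
\end{lm}

\begin{proof}
Let $c_0=-2$, $c_{\pm1}=1$ and $\Delta(m)=\sum c_ac_b\,h_m(x^{ab}(m))$. By \eqref{conj}, $\Delta(n_+)=\cA(n_+,n_-)\Delta(n_-)$. In a ball of radius $\rho$, a second difference of $h_m$ with step $y$ is $\lesssim\omega_\beta(\rho)|y|^{1+\beta}$. Summing first over $b$ gives $|\Delta(n_-)|\lesssim\omega_\beta(\rho_-)|v(n_-)|^{1+\beta}$. Summing first over $a$ gives
\[
|\Delta(n_+)-4e(n_+)|\le K\omega_\beta(\rho_+)|u(n_+)|^{1+\beta}+4\omega(\rho_+)|e(n_+)| .
\]
Apply $P$ and use $\omega(\rho_+)\le1/2$.
\end{proof}

\begin{lm}\label{times}
Let $\lambda_1\le\lambda_2$ and $\lambda_0>\lk_\beta(\lambda_1,\lambda_2)$. There is $c>0$ such that, with $T=\lceil c\log(1/\delta)\rceil$, the quantities
\begin{equation}\label{fut}
\delta e^{\lambda_2^+T},\qquad\delta^{1+\alpha}e^{\lambda_0^+T},\qquad\delta^{\beta-\alpha}e^{((1+\beta)\lambda_1-\lambda_0)T}
\end{equation}
are bounded by a positive power of $\delta$ as $\delta\to0$. If $\lambda_0'<\uk_\beta(\lambda_1',\lambda_2')$, there is $c'>0$ such that, with $T'=\lceil c'\log(1/\delta)\rceil$, the same is true of
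\begin{equation}\label{past}
\delta e^{(\lambda_1')^-T'},\qquad\delta^{\beta-\alpha}e^{(\lambda_0'-(1+\beta)\lambda_2')T'} .
\end{equation}
\end{lm}

\begin{proof}
The number $c_0=(\alpha-\beta)/(\lambda_0-(1+\beta)\lambda_1)\ge0$ satisfies $c_0\lambda_2^+<1$. Hence $c_0\lambda_0=\alpha-\beta+(1+\beta)c_0\lambda_1<1+\alpha$. Take $c$ slightly larger than $c_0$. Likewise, take $c'$ slightly larger than $(\alpha-\beta)/((1+\beta)\lambda_2'-\lambda_0')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nec}]
There are $i$, $j\le k$ and $\lambda,\lambda'\in\Lambda_{ijk}$ with $\lambda_0\ge\lk_\beta(\lambda_1,\lambda_2)$ and $\lambda_0'\le\uk_\beta(\lambda_1',\lambda_2')$. Near $\Lambda_{ijk}$ the functions $\lambda_0-\lk_\beta$ and $\uk_\beta-\lambda_0$ are linear. On the subspace defined by the ties, the first vanishes identically only in the case
\[
\mathrm{(E}_+\mathrm{)}\qquad\beta=0,\quad d_i=1,\quad i=j,\quad k\le s,
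\]
and the second only in the case
\[
\mathrm{(E}_-\mathrm{)}\qquad\beta=0,\quad d_i=1,\quad i=k,\quad j>s.
\]

Suppose first that neither case occurs. Then there are triples $\lambda^{(\nu)}\to\lambda$ and $\lambda'^{(\nu)}\to\lambda'$ which respect the ties and make both inequalities strict. We take them close enough to preserve the signs of the entries and the order of the last two. By Lemma~\ref{times}, choose $\delta_\nu\downarrow0$ and $T_\nu,T_\nu'$ so that the quantities \eqref{fut} and \eqref{past} for the $\nu$th triples are at most $1/\nu$.

Use the maximum norm on $\R^d$ and assign $d_l$ coordinates to each $I_l$. Choose coordinate vectors $e_0,u_0,v_0$ belonging to $I_i,I_j,I_k$, such that $u_0=v_0$ if $j=k$, and $e_0\notin\{u_0,v_0\}$ if $d_i\ge2$. Choose times $n_\nu$ so that the windows $[n_\nu-T_\nu',n_\nu+T_\nu]$ are disjoint and lie in $(0,\infty)$.

Let $A_m$ be diagonal with positive entries, whose logarithms we call rates. The rates of $(e_0,u_0,v_0)$ are $\lambda'^{(\nu)}$ on $[n_\nu-T_\nu',n_\nu)$ and $\lambda^{(\nu)}$ on $[n_\nu,n_\nu+T_\nu)$. All other rates lie in the assigned intervals, and each coordinate takes each endpoint of its interval on arbitrarily long stretches of negative times. The distance from each rate to its interval tends to $0$ as $m\to\infty$. Hence the spectrum of each coordinate is exactly its interval, and $(A_m)$ has the prescribed intervals and multiplicities.

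With $\delta=\delta_\nu$ and a small fixed $\eta'>0$, put
\[
u=\delta u_0,\qquad v=3\delta v_0,\qquad z=10\delta(u_0+v_0),\qquad e=\eta'\delta^{1+\alpha}e_0 .
\]
With $\chi$ a cut-off function for the unit ball as before, let
\[
f_{n_\nu}(x)=\chi\big((x-z)/\delta\big)A_{n_\nu}e,
\]
and let $f_m=0$ at all other times. Then \eqref{H1} and \eqref{H2} hold. Of the nine points $z+au+bv$, only $z$ lies in the support of $f_{n_\nu}$. So the nine sequences of Lemma~\ref{nine}, with $n=n_\nu$, are orbits throughout the $\nu$th window. By \eqref{fut} and \eqref{past}, they have size $O(1/\nu)$ there.

Suppose that a uniform $C^{1,\beta}$ linearization exists. Lemma~\ref{nine}, with $P$ the projection onto $\R e_0$, gives for large $\nu$
\begin{equation}\label{test}
\delta^{1+\alpha}\lesssim\omega_\beta(\rho_-)\,|\cA(n,n_-)e_0|\,|v(n_-)|^{1+\beta}+\omega_\beta(\rho_+)\frac{|u(n_+)|^{1+\beta}}{|\cA(n_+,n)e_0|}.
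\end{equation}
Take $n_-=n_\nu-T_\nu'$ and $n_+=n_\nu+T_\nu$, and divide by $\delta^{1+\alpha}$. The two terms on the right are then bounded by multiples of the last quantities in \eqref{past} and \eqref{fut}. Thus $1\lesssim1/\nu$, a contradiction.

In case $\mathrm{(E}_+\mathrm{)}$ we make the same construction with $T_\nu=0$, and do not use $\lambda$. Now $e_0=u_0$, and both $u_0$ and $v_0$ are uniformly contracted. If the windows are far enough apart, the nine sequences of the $\nu$th window have norm less than $\delta_{\nu'}$ at every later time $n_{\nu'}$. They therefore miss all later supports and are orbits for all $m\ge n_-$. Let $n_+\to\infty$ in \eqref{test} with $\nu$ fixed. The second term equals $\omega(\rho_+)\delta$ and tends to $0$, so again $1\lesssim1/\nu$.

In case $\mathrm{(E}_-\mathrm{)}$ we take $T_\nu'=0$. The nine sequences contract in backward time and miss all earlier supports if the windows are far enough apart. The first term in \eqref{test} equals $3\omega(\rho_-)\delta$ and tends to $0$ as $n_-\to-\infty$. We reach the same contradiction.
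\end{proof}

\section{The autonomous case}

The counterexamples above depend on time. We now show that the criterion is also sharp for each fixed invertible hyperbolic matrix $A$. Let $e^{a_1}<\dots<e^{a_r}$ be the distinct moduli of its eigenvalues, and put
\[
\beta^*=\min\bigg\{\alpha,\ \min_{i,\ j<k}\ \max\Big\{\frac{a_j+\alpha a_k^+-a_i}{a_k^+-a_j},\ \frac{a_i-a_k+\alpha a_j^-}{a_k+a_j^-}\Big\}\bigg\}.
\]
Thus $\beta^*>0$ if and only if there are no $i$ and $j<k$ with
\begin{equation}\label{res}
a_j+\alpha a_k^+\le a_i\le a_k-\alpha a_j^- .
\end{equation}

\begin{thm}\label{aut}
Let $0<\alpha\le1$, and let $\mathcal F$ be the class of $C^{1,\alpha}$ maps $F$ defined near $0\in\R^d$ with $F(0)=0$ and $DF(0)=A$.
\begin{enumerate}
\item[(i)] If $0<\beta<\beta^*$, every $F\in\mathcal F$ is $C^{1,\beta}$ linearizable near $0$.
\item[(ii)] If $\max\{\beta^*,0\}<\beta\le\alpha$, some $F\in\mathcal F$ is not $C^{1,\beta}$ linearizable near $0$.
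\item[(iii)] If $\beta^*\le0$, some $F\in\mathcal F$ is not $C^1$ linearizable near $0$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) For $j<k$, the inequality $\beta<\beta^*$ gives $a_i<\lk_\beta(a_j,a_k)$ or $a_i>\uk_\beta(a_j,a_k)$. For $j=k$ one of these also holds, because $\lk_\beta-\uk_\beta=(\alpha-\beta)|a_j|>0$. Cut off the nonlinearity and apply Theorem~\ref{main}.

\smallskip
We make some preparations for (ii) and (iii). A linearization $h$ can be normalized by $Dh(0)=\Id$, since $Dh(0)$ commutes with $A$. Let $E_l$ be the spectral subspace of the modulus $e^{a_l}$. It contains an invariant line or plane $W_l$ on which $A$ is a similarity for a suitable Euclidean norm. Extend this norm to $E_l$ and put $|x|=\max_l|x_l|$. Let $P$ be the projection onto $E_i$, and let $u_0\in W_j$ and $v_0\in W_k$ be unit vectors.

Our nonlinearities will be sums of smooth bumps with disjoint supports shrinking to $0$, whose derivatives have uniformly bounded $\alpha$-H\"older seminorms. Such a sum $f$ is $C^{1,\alpha}$, with $f(0)=0$ and $Df(0)=0$.

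\smallskip
(ii) There are $i$ and $j<k$ with $\lk_\beta(a_j,a_k)<a_i<\uk_\beta(a_j,a_k)$. Take a unit vector $e_0\in W_i$ and a large constant $N$. For $\delta=10^{-\nu}$, $\nu\ge1$, put
\[
u=\delta u_0,\qquad v=\delta v_0,\qquad z=N\delta(u_0+v_0),\qquad e=\delta^{1+\alpha}e_0,
\]
and let $f$ be the sum over $\nu$ of the bumps $\chi((x-z)/\delta)Ae$.

The ratio $|x_k|/|x_j|$ equals $1+O(1/N)$ on all the supports, at the nine points $z+au+bv$, and at $z+e$. Along the $A$-orbits of these ten points it is multiplied by $e^{a_k-a_j}>1$ at each step. So for large $N$, the nine sequences of Lemma~\ref{nine} with $n=0$ meet the supports only at $x^{00}(0)=z$. They are therefore orbits of $A+f$.

Take $n_-=-T'$ and $n_+=T$ from Lemma~\ref{times}, with $\lambda=\lambda'=(a_i,a_j,a_k)$. Since $\|A^tP\|\lesssim t^de^{a_it}$ for $t\ge1$, a $C^{1,\beta}$ linearization would give
\[
1\lesssim(T+T')^d\,\delta^{\beta-\alpha}e^{(a_i-(1+\beta)a_k)T'}+\delta^{\beta-\alpha}e^{((1+\beta)a_j-a_i)T}.
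\]
The right side tends to $0$ with $\delta$, a contradiction.

\smallskip
(iii) Take $i$ and $j<k$ satisfying \eqref{res}. Replacing $A$ and $F$ by their inverses if necessary, we may assume that $a_j<0$ and that one of the following holds:
\begin{itemize}
\item[(a)] $a_k<0$, in which case \eqref{res} remains true with $i=j$, and we take $i=j$;
\item[(b)] $a_k>0$ and $a_k+\alpha a_j-a_i\le\theta_2:=a_i-a_j-\alpha a_k$.
\end{itemize}
In both cases $j\le i<k$ and $\theta_1:=a_k+\alpha a_j-a_i\ge0$.

Let $p$ be the largest size of a Jordan block of $A|_{E_i}$, and let $\mu$ be an eigenvalue with such a block. Let $\xi$ be a generalized eigenvector with $(A-\mu)^{p-1}\xi\ne0$, chosen real if $\mu$ is real. Fix $c\in(0,\frac12)$ with $(1+c)e^{a_j}<1-c$.

Given a small $\rho>0$ and a large integer $T'$, put
\[
\delta=\rho e^{a_jT'},\qquad u(t)=\delta A^tu_0,\qquad v(t)=\tfrac c4\delta A^tv_0 .
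\]
For $-T'\le t\le-1$ the balls $B_t=\{|x-u(t)|<c|u(t)|\}$ are disjoint. On $B_t$ define
\[
f(x)=\chi\Big(\frac{x-u(t)}{c|u(t)|}\Big)\,\ell_t(x_k)\,|u(t)|^\alpha\,\operatorname{Re}\big((\mu/|\mu|)^{t+1}\xi\big),
\]
where $\ell_t$ is a functional of norm one with $\ell_t(v(t))=|v(t)|$. The derivatives of these bumps have uniformly bounded $\alpha$-H\"older seminorms. We do this for a sequence of pairs $(\rho_\nu,T_\nu')$, choosing $T_\nu'$ very large in terms of $\rho_\nu$ and $\nu$, and then $\rho_{\nu+1}$ much smaller than $\delta_\nu$. Let $f$ be the sum of all the bumps. Below we drop the index $\nu$.

Since $f=0$ wherever $x_j=0$ or $x_k=0$, both $u(t)$ and $v(t)$ are orbits of $A+f$. We claim that $u(t)+v(t)+e(t)$, $t\ge-T'$, is also an orbit, where
\[
e(t)=\operatorname{Re}\sum_{l=-T'}^{\min\{t,0\}-1}|v(l)|\,|u(l)|^\alpha\,(\mu/|\mu|)^{l+1}A^{t-1-l}\xi\in E_i .
\]
Indeed, $|v(l)||u(l)|^\alpha=\frac c4\delta^{1+\alpha}e^{(a_i+\theta_1)l}$, so
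\[
|e(t)|\lesssim(T'+|t|)^d\delta^{1+\alpha}e^{a_it},
\]
and $(T')^d\delta^\alpha\to0$ as $T'\to\infty$. For $t\le-1$ the point therefore lies in the part of $B_t$ where the cut-off equals $1$, and its $k$th component is $v(t)$. For $t\ge t_1$, with $t_1$ independent of $\nu$, it satisfies $|x_k|\ge|x_j|$ and so misses every ball. For $0\le t<t_1$ it satisfies $|x_j|=(1+o(1))\delta e^{a_jt}$, and it misses every ball by the choice of $c$ and of $\rho_{\nu+1}$. This proves the claim.

Expand the sum defining $e(T)$ in the Jordan chain of $\xi$. The contributions to the coefficient of $(A-\mu)^{p-1}\xi$ all have the same argument. If $\mu\notin\R$, then $\operatorname{Re}$ is injective on the complex span of the chain. So for $T\ge p$,
\[
|e(T)|\gtrsim N\delta^{1+\alpha}T^{p-1}e^{a_iT},\qquad N=\sum_{l=-T'}^{-1}e^{\theta_1l}.
\]

In case (a) let $T\ge p$ be arbitrary, and in case (b) let $T=\lfloor|a_j|T'/a_k\rfloor$. The three orbits have size $O(\rho)$ for $-T'\le t\le T$. Suppose that $h$ is a $C^1$ linearization. Then
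\[
\Delta(t)=h(u(t)+v(t)+e(t))-h(u(t))-h(v(t))
\]
satisfies $\Delta(T)=A^{T+T'}\Delta(-T')$. Moreover $|\Delta(-T')|\lesssim|v(-T')|$, and
\[
|\Delta(T)-e(T)|\le\omega(\rho_+)\big(|e(T)|+2|u(T)|\big),
\]
where $\rho_+=|u(T)|+|v(T)|+|e(T)|$. Apply $P$, and use $\|A^tP\|\lesssim t^{p-1}e^{a_it}$ and $e^{a_iT'}|v(-T')|\le\delta^{1+\alpha}\rho^{-\alpha}e^{-\theta_1T'}$. For large $\nu$ this gives
\[
N\lesssim(1+T'/T)^{p-1}\rho^{-\alpha}e^{-\theta_1T'}+\omega(\rho_+)\,\delta^{-\alpha}e^{(a_j-a_i)T}.
\]
In case (a), letting $T\to\infty$ yields $N\lesssim\rho^{-\alpha}e^{-\theta_1T'}$. In case (b) we get $N\lesssim\rho^{-\alpha}(e^{-\theta_1T'}+e^{-\theta_2T})$.

If $\theta_1=0$, then $N=T'$ while these bounds are at most $2\rho^{-\alpha}$. If $\theta_1>0$, then $N\ge e^{-\theta_1}$ while the bounds tend to $0$ as $T'\to\infty$. In either case we can choose $T_\nu'$ so that $N$ exceeds $\nu$ times the bound. This is a contradiction for large $\nu$.
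\end{proof}

For $\alpha=1$, \eqref{res} reduces to $a_i=a_j+a_k$ with $a_j<0<a_k$. So Theorem~\ref{aut} contains Belitskii's theorem for $C^{1,1}$ maps, with a $C^{1,\beta}$ conjugacy. For a planar saddle it gives $\beta^*=\alpha\min\{|a_1|,a_2\}/(|a_1|+a_2)$. For a planar contraction it gives the threshold $\alpha>\alpha_0:=1-a_2/a_1$ and $\beta^*=\min\{\alpha,\alpha/\alpha_0-1\}$. These agree with the sharp planar results of \cite{ZZ11,ZZ14}.

Two finer questions are not decided here. For a fixed matrix with $\beta^*>0$, we do not determine in general whether the exponent $\beta^*$ itself is attained. Also, Theorems~\ref{main} and~\ref{nec} classify spectra, not individual sequences $(A_m)$.

\section*{Appendix: Global smooth linearization}

We prove Theorem~\ref{main}(ii). The limits used below are the classical ones of Sternberg and Nelson (\cite{Stern,Nel}). Here they become constant after finitely many steps.

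We work in the coordinates of Lemma~\ref{red}, with $\beta>0$, so that $\|Df_m\|\lesssim\eta_0$. Write $x=(x_-,x_+)$ for the stable and unstable parts. Let $H_m$ be the local conjugacies from part (i), and put
\[
G_m(x)=x+\chi(x/\varrho)(H_m(x)-x).
\]
Then $\|DG_m-\Id\|=O(\varrho^\beta)$. For small $\varrho$, the $G_m$ are therefore diffeomorphisms of $X$, and
\[
\hat F_m:=G_{m+1}^{-1}\circ F_m\circ G_m=A_m+g_m
\]
satisfies $\|Dg_m\|\lesssim\eta_0$, with a constant independent of $M$. Moreover, $g_m=0$ on a ball $\{|x|<r_0\}$ independent of $m$.

Consider the cones $\mathcal C_\pm=\{|x_\pm|\ge|x_\mp|/2\}$, and let $\mathcal R_\pm=\mathcal C_\pm\cap\{|x|\ge r_0\}$. Let $\vartheta$ be smooth and homogeneous of degree $0$ on $X\setminus\{0\}$, equal to $0$ outside $\mathcal C_+$ and to $1$ outside $\mathcal C_-$. Put
\[
\check F_m=A_m+(1-\vartheta)g_m .
\]
Since $|g_m(x)|\lesssim\eta_0|x|$, we also have $\|D\check F_m-A_m\|\lesssim\eta_0$. Furthermore, $\hat F_m=\check F_m$ outside $\mathcal R_+$, and $\check F_m=A_m$ outside $\mathcal R_-$.

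For small $\eta_0$, the maps $\hat F_m$, $\check F_m$ and $A_m$ are uniformly bi-Lipschitz diffeomorphisms fixing $0$. They and their inverses are uniformly $C^{1,\beta}$ on bounded sets. If $y$ is the image of $x\in\mathcal C_+$ under one of them, then
\[
|y_+|\ge(e^\theta-K\eta_0)|x_+|,\qquad|y_-|\le(2e^{-\theta}+K\eta_0)|x_+| .
\]
So for small $\eta_0$ they preserve $\mathcal C_+$, and multiply $|x_+|$ there by at least $e^{\theta/2}$. In the same way their inverses preserve $\mathcal C_-$ and expand $|x_-|$ there.

Consequently, for every $R$ there is $N(R)$ with the following property. An orbit of any of the three systems which has norm at most $R$ at time $m$ avoids $\mathcal R_+$ at all times before $m-N(R)$, and avoids $\mathcal R_-$ at all times after $m+N(R)$. If its norm at time $m$ is less than $r_0/2$, it avoids $\mathcal R_+$ at all times $t\le m$ and $\mathcal R_-$ at all times $t\ge m$.

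Let $\hat F(m,t)$ and $\check F(m,t)$ denote the evolution maps, and define
\[
h_m^+=\lim_{t\to-\infty}\check F(m,t)\circ\hat F(t,m),\qquad
h_m^-=\lim_{t\to+\infty}\cA(m,t)\circ\check F(t,m).
\]
On $\{|x|\le R\}$ both sequences are constant once $|t-m|>N(R)+1$. The same is true when the two systems in each limit are interchanged, and this produces the inverses of $h_m^\pm$. Thus the $h_m^\pm$ are diffeomorphisms of $X$, equal to the identity on $\{|x|<r_0/2\}$. On each bounded set, they and their inverses are compositions of a bounded number of uniformly $C^{1,\beta}$ maps.

By construction, $h_{m+1}^+\circ\hat F_m=\check F_m\circ h_m^+$ and $h_{m+1}^-\circ\check F_m=A_m\circ h_m^-$. Hence
\[
h_m=h_m^-\circ h_m^+\circ G_m^{-1}
\]
has all the required properties. In the autonomous case none of these maps depends on $m$. \qed

\end{document}
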